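\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\DeclareMathOperator{\ran}{ran}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}

\title{Interpolated free group factors as group factors:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Popa and Shlyakhtenko that each interpolated free group factor $L(\F_t)$ is the factor of a strongly treeable ICC group of fixed cost $t$, whose free actions produce all ergodic treeable equivalence relations of that cost. The factor is identified by ping-pong on a Fock space. The orbit equivalence statements rest on a Baire category argument, which replaces Hjorth's lemma for cost attained and also reproves it.
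\end{abstract}
\maketitle

\section{Introduction.}

A countable group $G$ with infinite conjugacy classes (ICC) has a II$_1$ factor $L(G)$, and each of its free ergodic probability measure preserving (pmp) actions has a II$_1$ factor $L^\infty(X)\rtimes G$. A II$_1$ factor $M$ can be amplified by any real number $s>0$ \cite{MvN43}, and one may ask whether $M^s$ comes from a group, or from an action, when $M$ does.

For free groups, the amplifications have been understood for some time. Following Voiculescu \cite{Voi90}, Dykema \cite{Dyk94} and R\u{a}dulescu \cite{Rad94} placed the free group factors in a family $L(\F_t)$, $1<t\leq\infty$, which is closed under amplification. On the side of actions, Gaboriau \cite{Gab00} determined how cost and treeability behave under amplification, and Hjorth \cite{Hjo06} realized ergodic treeable equivalence relations by free actions of groups depending only on the cost. Popa and Shlyakhtenko \cite{PS20} showed that one family of groups serves both purposes. Our aim is to give a simpler proof of their result.

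\begin{theorem}[Popa--Shlyakhtenko]\label{main}
There are countable ICC groups $G_t$, $1<t\leq\infty$, with the following properties.
\begin{enumerate}
\item[(a)] $L(G_t)\cong L(\F_t)$. Hence $L(G_t)^s\cong L(G_{1+(t-1)/s^2})$ for all $s>0$.
\item[(b)] $G_t$ is strongly treeable and has fixed cost $t$.
\item[(c)] Every ergodic treeable pmp equivalence relation of cost $t$ is the orbit relation of a free action of $G_t$.
\item[(d)] For every free ergodic pmp action $G_t\curvearrowright X$ and every $s>0$, there is a free ergodic pmp action $G_{1+(t-1)/s}\curvearrowright Y$ with $(L^\infty(X)\rtimes G_t)^s\cong L^\infty(Y)\rtimes G_{1+(t-1)/s}$.
\end{enumerate}
\end{theorem}

Part (b) means that the orbit relation of every free pmp action of $G_t$ is treeable and has cost $t$. Property (c) is called \emph{OE-freeness} in \cite{PS20}. Our groups are a variant of those in \cite{PS20}, which in turn modify those of \cite{Hjo06}. We write $t-1=\sum_i 1/n_i$ and adjoin to $S_\infty$, for each $i$, a generator commuting with an $n_i$-cycle.

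The proof of (a) in \cite{PS20} describes $L(G_t)$ by operator-valued semicircular systems, inductively along a tower of amalgamated free products, and then classifies the resulting Jordan bimodules by their dimension. We instead write down unitaries in the algebra that \emph{defines} $L(\F_t)$ in \cite{Dyk94}, and check by ping-pong that they form a copy of $G_t$ with the correct trace. The isometries we use are concrete instances of the creation operators of \cite{Shl99}, but we need none of the general theory.

For (c) and (d), the main step in \cite{PS20} is taken from the proof of Lemma 4.3 of \cite{Hjo06}. Hjorth's method is presented in \cite[Section 28]{KM04}, and was streamlined and strengthened by Miller and Tserunyan \cite{MT17}. These arguments modify a treeing infinitely many times, and must ensure that the limit still generates the relation. An alternative is Tucker-Drob's theorem on ergodic hyperfinite subgraphs, which is itself deep (see \cite{MT17}). We use none of these results. We keep all of a treeing fixed except for one automorphism $\theta$, which we multiply by an element $\sigma$ of the full group of the fixed part. Every $\sigma$ gives a treeing of the same relation, and for a generic $\sigma$ the product $\theta\sigma$ is ergodic (Lemma~\ref{baire}). Category proofs of ergodicity are classical (see \cite{Hal44}, and \cite{Kec10} for full groups), but we have not seen this one in the literature.

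An isomorphism between all the factors $L(\F_t)$ was recently announced in \cite{OAI26}; see also \cite{Shl26}. With it, $\F_2$ satisfies (a) for every $t$. It does not, however, identify the factor of a group satisfying (b)--(d), and we make no use of it.

Section 2 proves (a), and Section 3 proves (b)--(d). Besides textbook facts, we rely on the definition and amplification formula for $L(\F_t)$, on Dye's theorem, and on two results of Gaboriau; these are stated in \S\ref{dykema} and \S\ref{facts}. Section 4 shows that the proof also covers the original groups $G_t$ of \cite{PS20} and the theorems of Hjorth and Miller--Tserunyan on free group actions.

\section{The groups $G_t$ and their von Neumann algebras.}

Let $Q=S_\infty$ be the group of finitely supported permutations of $\{1,2,\dots\}$. It is ICC and locally finite, so $R=L(Q)$ is the hyperfinite II$_1$ factor \cite{MvN43}. We denote traces by $\tau$.

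\begin{definition}\label{groups}
Given $1<t\leq\infty$, fix a countable family $(n_i)_{i\in I}$ of positive integers with $\sum_i 1/n_i=t-1$. Repetitions are allowed, so the binary expansion of $t-1$ provides such a family when $t$ is finite. Let $K_i\subset Q$ be the cyclic group generated by an $n_i$-cycle, and let $G=G_t$ be the HNN extension
$$
G_t=\langle\, Q,\ g_i\ (i\in I)\ \mid\ g_ik=kg_i \text{ for all } i\in I,\ k\in K_i\,\rangle .
$$
\end{definition}

\subsection{A model for $L(\F_t)$}\label{dykema}
Let $(x_\alpha)$ be a free semicircular family, free from $R$, in a von Neumann algebra with a faithful normal trace. Let $p_\alpha\in R$ be projections with $1+\sum_\alpha\tau(p_\alpha)^2=t$. Then
$$
M=W^*(R,\ (p_\alpha x_\alpha p_\alpha)_\alpha)
$$
is a II$_1$ factor whose isomorphism class depends only on $t$. This is the definition of $L(\F_t)$. It gives the free group factor when $t$ is an integer, and $L(\F_t)^s\cong L(\F_{1+(t-1)/s^2})$ for all $s>0$ \cite[2.1--2.4]{Dyk94}.

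We choose the projections as follows. The algebra $\mathbb{C}K_i\subset R$ is abelian and has $n_i$ minimal projections $p_\alpha$, $\alpha\in J_i$, each of trace $1/n_i$. Let $J$ be the disjoint union of the index sets $J_i$. Then
$$
1+\sum_{\alpha\in J}\tau(p_\alpha)^2=1+\sum_i n_i\cdot n_i^{-2}=t .
$$

For the $x_\alpha$ we take the usual Fock space model. Let $W$ be the free product of $Q$ with the free monoid on $J$. Its elements are the words $q_0\alpha_1q_1\cdots\alpha_rq_r$ with $r\geq0$, $q_j\in Q$ and $\alpha_j\in J$. Left multiplication on $\ell^2(W)$ defines a representation of $R$ and isometries $\ell_\alpha$, $\alpha\in J$. With $\Omega=\delta_e$, we have
\begin{equation}\label{fock}
\ell_\alpha^*\,a\,\ell_\beta=\delta_{\alpha\beta}\,\tau(a)1,\qquad \ell_\alpha^*\,a\,\Omega=0\qquad (a\in\mathbb{C}Q).
\end{equation}
The pointed Hilbert space $(\ell^2(W),\Omega)$ is the free product of $\ell^2(Q)$ and of one copy of $\ell^2(\mathbb{N})$ for each $\alpha$, on which $\ell_\alpha$ is the unilateral shift. Recall that the sum of the shift and its adjoint has $\delta_0$ as a cyclic vector, with spectral measure the semicircle law $\nu$ on $[-2,2]$. Thus the $x_\alpha=\ell_\alpha+\ell_\alpha^*$ form a free semicircular family, free from $R$, and $\tau=\langle\,\cdot\,\Omega,\Omega\rangle$ is a faithful normal trace on the free product that they generate with $R$ (see \cite{VDN92}). From now on $M\cong L(\F_t)$ is the algebra built from these $p_\alpha$ and $x_\alpha$.

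\subsection{Unitaries in $M$}
Let $f(y)=\exp\big(2\pi\sqrt{-1}\,\nu([-2,y])\big)$. This continuous function is injective on $(-2,2)$ and carries $\nu$ to the Haar measure of the circle. Put
$$
v_i=\sqrt{n_i}\sum_{\alpha\in J_i}p_\alpha\ell_\alpha p_\alpha,\qquad u_i=f(v_i+v_i^*).
$$
By \eqref{fock}, for $q\in Q$,
\begin{equation}\label{vqv}
v_i^*\,q\,v_j=\delta_{ij}\,n_i\sum_{\alpha\in J_i}\tau(p_\alpha q)\,p_\alpha .
\end{equation}
Taking $q=e$ shows that $v_i$ is an isometry, so $u_i$ is a well-defined unitary.

\begin{lemma}\label{pingpong}
The unitary $u_i$ commutes with $K_i$, and $M=W^*(R,(u_i)_{i\in I})$. Moreover:
\begin{enumerate}
\item[(i)] $q\Omega\in\ker v_i^*$ for all $q\in Q$;
\item[(ii)] $u_i^m(\ker v_i^*)\subset\ran v_i$ for all integers $m\neq0$;
\item[(iii)] $q(\ran v_j)\subset\ker v_i^*$ for $q\in Q$, unless $i=j$ and $q\in K_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
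Part (i) follows from \eqref{fock}. Part (iii) follows from \eqref{vqv}, since $\tau(p_\alpha q)=0$ for $\alpha\in J_i$ and $q\notin K_i$.

For (ii), let $\xi\in\ker v_i^*$ be a unit vector. The vectors $v_i^k\xi$, $k\geq0$, are an orthonormal basis of a subspace that reduces $v_i$, and on which $v_i$ is the unilateral shift. So $v_i+v_i^*$ has spectral measure $\nu$ at $\xi$. The vector $u_i^m\xi$ lies in this subspace, and $\langle u_i^m\xi,\xi\rangle=\int f^m\,d\nu=0$. It is therefore in the closed span of the $v_i^k$$\xi$ with $k\geq1$, which is contained in $\ran v_i$.

The isometry $v_i$ commutes with the $p_\alpha$, $\alpha\in J_i$, so $v_i$ and $u_i$ commute with $K_i$. Since $v_i+v_i^*=\sqrt{n_i}\sum_{\alpha\in J_i}p_\alpha x_\alpha p_\alpha$ and these $p_\alpha$ are mutually orthogonal, $M$ is generated by $R$ and the $v_i+v_i^*$. Taking $\xi=\Omega$ above, we see that $v_i+v_i^*$ has the atomless distribution $\nu$ under the faithful trace $\tau$. Hence $W^*(u_i)=W^*(v_i+v_i^*)$.
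\end{proof}

\begin{theorem}\label{factor}
$L(G_t)\cong L(\F_t)$. In particular, $G_t$ is ICC.
\end{theorem}

\begin{proof}
By the lemma, $q\mapsto q$ and $g_i\mapsto u_i$ define a homomorphism $\rho:G\to\mathcal{U}(M)$ whose image generates $M$. It extends to an isomorphism $L(G)\cong M$ once we know that $\tau(\rho(g))=0$ for all $g\neq e$. This is clear for $g\in Q$. Otherwise write
$$
g=q_0\,g_{i_1}^{m_1}q_1\cdots g_{i_r}^{m_r}q_r\qquad(q_j\in Q)
$$
with $r\geq1$ as small as possible. Then every $m_j$ is nonzero. Also $q_j\notin K_{i_j}$ whenever $i_j=i_{j+1}$, for otherwise two powers could be merged. Apply the factors of $\rho(g)$ to $\Omega$ from right to left, using (i) first and then (ii) and (iii) alternately. This gives $\rho(g)\Omega\in q_0\ran v_{i_1}$. By (i), $q_0^{-1}\Omega\perp\ran v_{i_1}$, so $\langle\rho(g)\Omega,\Omega\rangle=0$.

Finally, $G$ is ICC because $L(G)$ is a factor.
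\end{proof}

Together with the amplification formula in \S\ref{dykema}, this proves Theorem~\ref{main}(a).

\section{Orbit equivalence theory of the groups $G_t$.}

Throughout, $(X,\mu)$ is a standard non-atomic probability space, equivalence relations are countable and pmp, and null sets are ignored. A \emph{graphing} is a countable family $\Phi$ of measure preserving partial isomorphisms $\phi:A_\phi\to B_\phi$. Its \emph{cost} is $C(\Phi)=\sum_\phi\mu(A_\phi)$. Its graph has one edge from $x$ to $\phi(x)$ for each $\phi\in\Phi$ and $x\in A_\phi$, and the components of this graph are the classes of a relation $\cR_\Phi$. We call $\Phi$ a \emph{treeing} of $\cR_\Phi$ if the graph is a forest; loops and double edges count as cycles. The cost $C(\cR)$ of a relation is the infimum of $C(\Phi)$ over all $\Phi$ with $\cR_\Phi=\cR$.

\subsection{Standard facts}\label{facts}
We use the following.

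(D) (Dye \cite{Dye59}; see \cite[Sections 6--7]{KM04}.) A relation is hyperfinite, that is, an increasing union of relations with finite classes, if and only if it is the orbit relation $\cR_\theta$ of a single automorphism $\theta$. All ergodic hyperfinite relations are isomorphic. In particular, each is the orbit relation of a free action of $Q$.

(E) If $\cH$ is ergodic and $\mu(A)=\mu(B)$, there is a partial isomorphism $A\to B$ with graph in $\cH$. This is the usual exhaustion argument.

(G) (Gaboriau \cite[Th\'eor\`eme IV.1 and Proposition II.6]{Gab00}.) If $\Phi$ is a treeing of $\cR$, then $C(\cR)=C(\Phi)$. If $\cR$ is ergodic and treeable of cost $t$, then its amplification $\cR^s$ is ergodic and treeable of cost $1+(t-1)/s$. Here $\cR^s$ is the restriction of $\cR\times(\mathbb{N}\times\mathbb{N})$ to a subset of $X\times\mathbb{N}$ of measure $s$, with the measure normalized.

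\subsection{Treeings over a subrelation}\label{moves}
Given a relation $\cH$ and a graphing $\Phi$, let $\Phi/\cH$ be the graph whose vertices are the $\cH$-classes, with one edge from $[x]_\cH$ to $[\phi(x)]_\cH$ for each $\phi\in\Phi$ and $x\in A_\phi$. We call $\Phi$ a \emph{treeing of $\cR$ over $\cH$} if $\cH$ and $\Phi$ generate $\cR$ and $\Phi/\cH$ is a forest.

Collapsing disjoint subtrees of a graph neither creates nor destroys cycles. So if $\Psi$ is any treeing of $\cH$, then
\begin{equation}\label{collapse}
\Phi\text{ is a treeing of $\cR$ over $\cH$}\iff\Psi\sqcup\Phi\text{ is a treeing of }\cR .
\end{equation}
The following moves, familiar from \cite{Gab00,MT17}, only relabel the edges of $\Phi/\cH$. We may \emph{cut} a map into countably many pieces, or \emph{glue} maps that have disjoint domains and disjoint ranges. We may also \emph{slide} $\phi$ along $\cH$, which means replacing it by $\beta\phi\gamma$, where $\gamma:A\to A_\phi$ and $\beta:B_\phi\to B$ are partial isomorphisms with graphs in $\cH$.

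\begin{lemma}\label{dictionary}
Let $G\curvearrowright X$ be a pmp action whose restriction to $Q$ is free, and let $D_i$ be a fundamental domain for $K_i$. Then the action of $G$ is free if and only if $\Phi=(g_i|_{D_i})_{i\in I}$ is a treeing of $\cR_G$ over $\cR_Q$.
\end{lemma}

\begin{proof}
The Bass--Serre tree $T$ of $G$ has the cosets $Qg$ as vertices, and for each $i$ and each coset $K_ig$ it has an edge from $Qg$ to $Qg_ig$ \cite[I.5]{Ser80}. Let $\Lambda$ be the stabilizer of a point $x\in X$. The $Q$-orbits in $Gx$ correspond to $Q\backslash G/\Lambda$. The points of $D_i\cap Gx$ correspond to the $K_i$-orbits in $Gx$, hence to $K_i\backslash G/\Lambda$. So the part of $\Phi/\cR_Q$ lying over $Gx$ is the connected graph $T/\Lambda$. Since $Q$ acts freely on $X$, the group $\Lambda$ meets every conjugate of $Q$ trivially, and so acts freely on $T$. Thus $T/\Lambda$ has fundamental group $\Lambda$, and is a tree exactly when $\Lambda$ is trivial.
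\end{proof}

\begin{corollary}\label{treeable}
$G_t$ is strongly treeable and has fixed cost $t$.
\end{corollary}

\begin{proof}
For a free pmp action of $G$, the relation $\cR_Q$ is hyperfinite with infinite classes. By (D) it has a treeing $\{\theta\}$, with $\theta$ an automorphism. By Lemma~\ref{dictionary} and \eqref{collapse}, $\{\theta\}\sqcup(g_i|_{D_i})_i$ is a treeing of $\cR_G$. Its cost is $1+\sum_i1/n_i=t$, and (G) applies.
\end{proof}

\subsection{Treeings containing an ergodic automorphism}
To go from a treeing back to an action, we will slide along an ergodic hyperfinite subrelation. The next two lemmas provide one. The first is a standard marker argument (cf.\ \cite{JKL02,KM04}).

\begin{lemma}\label{marker}
An ergodic treeable relation $\cR$ has a treeing $\{\theta\}\sqcup\Phi$ in which $\theta$ is an automorphism of $X$.
\end{lemma}

\begin{proof}
Let $\cT$ be the graph of a treeing of $\cR$. Choose sets $X=Y_0\supset Y_1\supset\cdots$ of positive measure with empty intersection. By ergodicity, each meets every $\cR$-class. We build subgraphs $\cT_0\subset\cT_1\subset\cdots$ of $\cT$, with vertex set $X$, such that every component of $\cT_n$ contains exactly one point of $Y_n$. Let $\cT_0$ have no edges. Given $\cT_n$, collapse its components in $\cT$ and mark those that meet $Y_{n+1}$. For each unmarked component, select measurably one edge leading strictly closer to the set of marked ones. Adding the selected edges to $\cT_n$ gives $\cT_{n+1}$.

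The components of $\cT_n$ are finite, because their sizes integrate to $\mu(X)=1$ over $Y_n$. So $\bigcup_n\cT_n$ generates a hyperfinite relation $\cH$. A finite $\cH$-class would meet every $Y_n$, hence their intersection, so all $\cH$-classes are infinite. By (D), $\cH$ has a treeing $\{\theta\}$ with $\theta$ an automorphism. Let $\Phi$ consist of the edges of $\cT$ outside $\bigcup_n\cT_n$. Applying \eqref{collapse} twice, we see that $\Phi$ is a treeing of $\cR$ over $\cH$, and then that $\{\theta\}\sqcup\Phi$ is a treeing of $\cR$.
\end{proof}

Recall that the \emph{full group} $[\cS]$ of a relation $\cS$ consists of the automorphisms with graph in $\cS$. It is complete for the invariant metric $d(\sigma,\sigma')=\mu\{x:\sigma x\neq\sigma'x\}$.

\begin{lemma}\label{baire}
Let $\{\theta\}\sqcup\Phi$ be a treeing of an ergodic relation $\cR$, with $\theta$ an automorphism of $X$, and let $\cS=\cR_\Phi$. Then $\{\theta\sigma\}\sqcup\Phi$ is a treeing of $\cR$ for every $\sigma\in[\cS]$, and $\theta\sigma$ is ergodic for some $\sigma\in[\cS]$.
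\end{lemma}

\begin{proof}
The map $\theta\sigma$ is a slide of $\theta$ along $\cS$, so the first claim follows from \eqref{collapse}. In particular, no $\theta\sigma$ has periodic points.

Let $P_\sigma$ be the orthogonal projection of $L^2(X)$ onto the $\theta\sigma$-invariant functions. By the mean ergodic theorem,
$$
\|P_\sigma h\|_2=\inf_{n\geq1}\Big\|\frac1n\sum_{k=0}^{n-1}h\circ(\theta\sigma)^k\Big\|_2\qquad(h\in L^2(X)),
$$
so $\sigma\mapsto\|P_\sigma h\|_2$ is upper semicontinuous on $[\cS]$. An upper semicontinuous function $F$ is continuous outside a meager set, namely the union of the boundaries of the open sets $\{F<r\}$, $r\in\mathbb{Q}$. By Baire's theorem there is thus a point $\sigma_0$ at which $\sigma\mapsto\|P_\sigma h\|_2$ is continuous for all $h$ in a countable dense subset of $L^2(X)$, and hence for all $h$. Replacing $\theta$ by $\theta\sigma_0$, we may assume that $\sigma_0=\id$. We show that $\theta$ is then ergodic.

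Suppose that $A$ is $\theta$-invariant and $0<\mu(A)<1$. Since $\cR$ is ergodic, some $\psi\in\Phi\cup\Phi^{-1}$ maps a non-null set $B\subset A$ into $X\setminus A$. Fix $N\geq1$. By exhaustion, choose $E\subset B$ maximal, up to null sets, subject to
$$
\theta^kE\cap E=\emptyset\quad\text{and}\quad\theta^k\psi E\cap\psi E=\emptyset\qquad(0<|k|<N).
$$
The partial maps $\theta^k$ and $\psi^{-1}\theta^k\psi$, $0<|k|<N$, have no fixed points. So by maximality, $B$ is covered by $E$ and its images under these $4(N-1)$ maps, and $\mu(B)\leq4N\mu(E)$. On the other hand, the $2N$ sets
\begin{equation}\label{tower}
\theta^{-(N-1)}E,\ \dots,\ \theta^{-1}E,\ E,\qquad\theta\psi E,\ \theta^2\psi E,\ \dots,\ \theta^N\psi E
\end{equation}
are pairwise disjoint, the first $N$ lying in $A$ and the last $N$ in $X\setminus A$. Hence $2N\mu(E)\leq1$.

Let $\sigma\in[\cS]$ be the involution equal to $\psi$ on $E$, to $\psi^{-1}$ on $\psi E$, and to the identity elsewhere. Then $d(\sigma,\id)=2\mu(E)\leq1/N$, and $\theta\sigma$ maps each set in \eqref{tower}, except the last, onto the next one. The function $h=P_\sigma1_A$ is $\theta\sigma$-invariant, so it has the same distribution on all of these sets. Since $P_{\id}1_A=1_A$, we obtain
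$$
\|P_{\id}1_A\|_2^2-\|P_\sigma1_A\|_2^2=\|1_A-h\|_2^2\ \geq\ N\int_E\big(|1-h|^2+|h|^2\big)\,d\mu\ \geq\ \frac{N\mu(E)}2\ \geq\ \frac{\mu(B)}8 .
$$
Letting $N\to\infty$ contradicts continuity at $\id$.
\end{proof}

\begin{theorem}\label{oefree}
Every ergodic treeable relation $\cR$ of cost $t$ is the orbit relation of a free action of $G_t$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{marker} and~\ref{baire}, $\cR$ has a treeing $\{\theta\}\sqcup\Phi$ with $\theta$ an ergodic automorphism. So $\Phi$ is a treeing of $\cR$ over $\cH=\cR_\theta$, and $C(\Phi)=t-1=\sum_i1/n_i$ by (G). By (D), there is a free action of $Q$ with $\cR_Q=\cH$. Let $D_i$ be a fundamental domain for $K_i$; it has measure $1/n_i$.

After cutting, we may write $\Phi=\bigsqcup_i\Phi_i$ with $C(\Phi_i)=\mu(D_i)$. Partition $D_i$ into sets $D_\phi$, $\phi\in\Phi_i$, with $\mu(D_\phi)=\mu(A_\phi)$. Using (E), slide each $\phi$ along $\cH$ so that it maps $D_\phi$ onto itself. Then glue the members of $\Phi_i$ into one automorphism $\phi_i$ of $D_i$. By \S\ref{moves}, $(\phi_i)_{i\in I}$ is still a treeing of $\cR$ over $\cR_Q$.

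Now let $g_i$ act by $g_i(kx)=k\phi_i(x)$ for $k\in K_i$ and $x\in D_i$. This automorphism commutes with $K_i$, so we have extended the action of $Q$ to a pmp action of $G_t$. Its orbit relation is $\cR$, and it is free by Lemma~\ref{dictionary}.
\end{proof}

\begin{corollary}\label{amplify}
Let $G_t\curvearrowright X$ be a free ergodic pmp action, let $s>0$, and put $t'=1+(t-1)/s$. There is a free ergodic pmp action $G_{t'}\curvearrowright Y$ with $(L^\infty(X)\rtimes G_t)^s\cong L^\infty(Y)\rtimes G_{t'}$.
\end{corollary}

\begin{proof}
Let $\cR$ be the orbit relation of the given action. By Corollary~\ref{treeable} and (G), $\cR^s$ is ergodic and treeable of cost $t'$. By Theorem~\ref{oefree}, it is the orbit relation of a free action $G_{t'}\curvearrowright Y$. The crossed product of a free action is the von Neumann algebra of its orbit relation \cite{FM77}, so
$$
(L^\infty(X)\rtimes G_t)^s\cong L(\cR)^s\cong L(\cR^s)\cong L^\infty(Y)\rtimes G_{t'}.\qedhere
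$$
\end{proof}

Corollary~\ref{treeable}, Theorem~\ref{oefree} and Corollary~\ref{amplify} are parts (b), (c) and (d) of Theorem~\ref{main}, whose proof is now complete.

\section{Further remarks.}

\subsection{Other choices of $Q$ and $K_i$}
In Definition~\ref{groups} one may take for $Q$ any countably infinite, locally finite ICC group, and for the $K_i$ any finite subgroups with $\sum_i|K_i|^{-1}=t-1$. Section 3 is unchanged, with $n_i=|K_i|$. In Section 2, let $J_i$ index the simple summands $M_{d_\alpha}(\mathbb{C})$ of $\mathbb{C}K_i$, with matrix units $e^\alpha_{ab}$, and put
$$
p_\alpha=e^\alpha_{11},\qquad v_i=\sum_{\alpha\in J_i}\tau(p_\alpha)^{-1/2}\sum_{a=1}^{d_\alpha}e^\alpha_{a1}\,\ell_\alpha\,e^\alpha_{1a}.
$$
Then $\sum_{\alpha\in J_i}\tau(p_\alpha)^2=\sum_{\alpha\in J_i} d_\alpha^2/|K_i|^2=|K_i|^{-1}$. By \eqref{fock}, $v_i$ is again an isometry commuting with $K_i$ and satisfying (i) and (iii) of Lemma~\ref{pingpong}. Also, $R$ and $v_i+v_i^*$ generate the same algebra as $R$ and the $p_\alpha x_\alpha p_\alpha$, $\alpha\in J_i$. The rest of the proof is the same. The groups $G_t$ of \cite{PS20} are the case in which $Q$ is an increasing union of finite groups $Q_n$, and the list $(K_i)$ contains $k_n$ copies of $Q_n$.

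\subsection{Actions of free groups}
Let $\cR$ be ergodic and treeable of cost $n\in\{2,3,\dots,\infty\}$. Take all $n_i=1$ in the proof of Theorem~\ref{oefree}. This yields a treeing of $\cR$ by $n$ automorphisms $\theta,\phi_1,\phi_2,\dots$, with $\theta$ ergodic. So $\cR$ is the orbit relation of a free action of $\F_n$, which is Hjorth's theorem \cite{Hjo06}.

Now apply Lemma~\ref{baire} to each treeing $\{\phi_i\}\sqcup\{\theta\}$, with $\phi_i$ as the automorphism to be varied. We get $\sigma_i\in[\cR_\theta]$ such that $\phi_i\sigma_i$ is ergodic. Replacing every $\phi_i$ by $\phi_i\sigma_i$ is a slide along $\cR_\theta$, so the result is again a treeing of $\cR$. This recovers the theorem of Miller and Tserunyan \cite{MT17} that all $n$ generators can be taken to act ergodically.

\end{document}
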